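\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\ma}{\mu_{\rm a}}
\newcommand{\ms}{\mu_{\rm s}}
\newcommand{\tma}{\tilde\mu_{\rm a}}
\newcommand{\tms}{\tilde\mu_{\rm s}}
\newcommand{\tw}{\tilde w}
\newcommand{\one}{\mathbf{1}}

\title[Global recovery of absorption and initial state]{Global recovery of the absorption coefficient and the initial state in radiative transport from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the absorption coefficient from the outflow produced by one \textit{unknown} initial state of radiation. Acosta proved a local result for generic isotropic states in weakly absorbing media. We prove global uniqueness and two-sided Lipschitz stability for every positive isotropic Lipschitz state and for arbitrary bounded absorption and scattering. The optimal observation time is the inradius of the domain.

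With longer observation we go further in two directions. First, the initial state may be merely measurable. Second, isotropy can be relaxed to evenness in the direction of propagation and, for the usual phase functions, the same measurement determines the scattering coefficient as well. The proofs rest on weighted estimates along individual rays.
\end{abstract}

\maketitle

\section{Introduction}

Radiation in an absorbing and scattering body $\Omega\subset\RR^n$ is described by the radiative transport equation; see \cite{Bal,DL} for its theory and its uses in imaging. The density $w(t,x,\theta)$ of particles at $x$ with direction $\theta$ in the unit sphere $\Sph$ satisfies
\begin{equation}\label{RTE}
\begin{aligned}
\partial_t w+\theta\cdot\nabla w+\ma w+\ms(I-\K)w&=0 &&\text{in }(0,\tau)\times\Omega\times\Sph,\\
w&=w_0 &&\text{at }t=0,
\end{aligned}
\end{equation}
and no radiation enters through the boundary. Here $\ma$ and $\ms$ are the absorption and scattering coefficients, and $\K$ is the scattering operator. Let $\tw$ solve the same problem with $\tma,\tms,\tw_0$ in place of $\ma,\ms,w_0$. When $\tms=\ms$, the functions
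\begin{equation}\label{diff}
u=w-\tw,\qquad \sigma=\tw,\qquad f=\tma-\ma,\qquad u_0=w_0-\tw_0
\end{equation}
satisfy the transport equation with source $\sigma f$ and initial state $u_0$. We want to recover both $f$ and $u_0$ from the outflow of $u$.

Results based on the albedo operator, which requires infinitely many experiments, are surveyed in \cite{Bal}. For a single experiment with a \textit{known} initial state, Klibanov--Pamyatnykh \cite{KP2} proved uniqueness, and Machida--Yamamoto \cite{MY1} proved Lipschitz stability for velocities in a half-space. See \cite{LL,LUZ,MY2} for later developments. These works allow the coefficient to depend on $\theta$, but they do not recover the initial state. In \cite{MY2}, for instance, the norms of $u_0$ and $\nabla u_0$ are counted as data. For unknown sources without scattering, a related result in time-of-flight emission tomography is due to Defrise--Rezaei--Nuyts \cite{DRN}.

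The problem with unknown $w_0$ was posed by Acosta \cite{Aco}, whose theorems are the strongest we know of for it. Assuming isotropic initial states, he used exact controllability to derive a Fredholm system for $(f,u_0)$. He obtained Lipschitz stability when $\sigma$ lies in an open dense set and $\ma$ is small, and he noted that the smallness appears to have no physical meaning. The controllability step requires weak scattering or regular coefficients, and the nonlinear estimate is local.

In this paper we remove the smallness, the genericity and the locality, and we find the optimal observation time (Theorems \ref{T1} and \ref{T2}). We also deal with a difficulty in the nonlinear problem. A state that is bounded below is incompatible with vanishing inflow, so $\tw$ has a jump and lacks the differentiability in time assumed in \cite{Aco}. We then treat initial states with no regularity (Theorem \ref{T3}), and we recover $\ma$, $\ms$ and an even initial state together (Theorem \ref{T4}).

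We follow the scheme of Bukhgeim--Klibanov \cite{BK}, combined with an energy estimate as in \cite{IY}. The quadratic weight below was used for transport in \cite{KP1,KY}, and a symmetry in $\theta$ appears in \cite{KP2}. A convex weight that is independent of $\theta$ absorbs scattering of any strength, but it controls the initial data only in outward directions. Our main point is that the angular structure of the unknowns supplies the remaining directions. In Theorem \ref{T4} we also use the known principle that jumps of the solution carry the X-ray transform of $\ma+\ms$; see \cite{CK} for the stationary case.

\section{Background and statement of main results}

Let $\Omega\subset\RR^n$, $n\ge2$, be bounded and convex, with smooth boundary and outer normal $\nu$. The sets
\[
\Gamma_\pm=\{(x,\theta)\in\partial\Omega\times\Sph:\ \pm\nu\cdot\theta>0\}
\]
carry the measure $|\nu\cdot\theta|\,dS\,d\theta$. Let $t_\pm(x,\theta)$ be the time at which $x\pm t\theta$ leaves $\Omega$, and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Three lengths will occur:
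\[
r=\max_{\Omega}d,\qquad R=\min_{y}\max_{x\in\overline\Omega}|x-y|,\qquad l=\operatorname{diam}\Omega .
\]
We have $r\le l/2\le R$. The second inequality is an equality for centrally symmetric domains, and both are equalities for balls.

The operator $\K$ is given by $(\K v)(x,\theta)=\int_\Sph\kappa(x,\theta,\theta')v(x,\theta')\,d\theta'$. The coefficients $\ma,\ms,\tma,\tms$ are functions of $x$. All of these, and $\kappa$, are measurable, with
\[
0\le\ma,\ms,\tma,\tms,\kappa\le M,\qquad \int_\Sph\kappa(x,\theta,\theta')\,d\theta'=1 .
\]
The numbers $M$ and $\delta>0$ are arbitrary. Unless stated otherwise, constants $C$ depend only on $\Omega,\tau,M,\delta$. We write
\[
Q=(0,\tau)\times\Omega\times\Sph,\quad X=\partial_t+\theta\cdot\nabla,\quad \mu=\ma+\ms,\quad B=\mu-\ms\K,
\]
and we denote by $P$ the average over $\Sph$. Thus $|Bv|\le2M|v|+CP|v|$.

A \textit{ray} is a maximal segment in $Q$ of a line $t\mapsto(t,x+t\theta,\theta)$. If $v,Xv\in L^p(Q)$, then $v$ is absolutely continuous on almost every ray. Its end values define $v(0)$, $v(\tau)$ and the traces $\gamma_\pm v$ on $(0,\tau)\times\Gamma_\pm$. All $L^p$ norms are denoted by $\|\cdot\|_p$. The space $\WW^{1,p}$ of functions on $\Omega\times\Sph$ has the norm $\|v\|_p+\|\theta\cdot\nabla v\|_p$, and $\WW^{1,p}_-$ is the subspace where $\gamma_-v=0$. A function is \textit{isotropic} if it does not depend on $\theta$, and \textit{even} if it is invariant under $\theta\mapsto-\theta$.

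\begin{definition}[Direct Problem]
Given $G\in L^p(Q)$ and $v_0\in L^p(\Omega\times\Sph)$, $1\le p\le\infty$, find $v\in L^p(Q)$ such that
\begin{equation}\label{direct}
Xv+Bv=G,\qquad v(0)=v_0,\qquad \gamma_-v=0 .
\end{equation}
\end{definition}

We use the following standard facts \cite[Ch.~XXI]{DL}. There is a unique solution, obtained by integrating along rays and iterating in the scattering term. It is nonnegative for nonnegative data, and
\begin{equation}\label{energy}
\sup_t\|v(t)\|_p+\|\gamma_+v\|_p\le C(\|v_0\|_p+\|G\|_p).
\end{equation}
If $v_0\in\WW^{1,p}_-$ and $\dot G=\partial_tG\in L^p(Q)$, then $\dot v$ solves \eqref{direct} with source $\dot G$ and initial state $G(0)-\theta\cdot\nabla v_0-Bv_0$.

\subsection{Tools from Carleman estimates}

Our weighted estimates all come from one elementary inequality.

\begin{lemma}\label{L1}
Let $p\in\{1,2\}$, $c>0$ and $s\ge1$. Let $\phi$ be continuous on $[t_0,t_1]$, with $\phi(t)-ct^2$ convex. For absolutely continuous $z$, put $Z=e^{s\phi}z$. Then, with $C=C(c)$,
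\begin{equation}\label{1Da}
\|Z\|_p\le Cs^{-\frac12}\|e^{s\phi}z'\|_p+Cs^{-\frac1{2p}}\big(|Z(t_0)|+|Z(t_1)|\big),
\end{equation}
and $Z(t_1)$ may be omitted if $\phi$ is decreasing. If $\phi'(t_0+)\ge-2s^{-1/2}$, then
\begin{equation}\label{1Db}
|Z(t_0)|\le Cs^{-\frac{p-1}{2p}}\|e^{s\phi}z'\|_p+C|Z(t_1)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_*$ minimize $\phi$. For $t_*\le t\le t'$ we have $\phi(t')-\phi(t)\ge c(t'-t)^2$. Hence
\[
|Z(t)|\le e^{-cs(t_1-t)^2}|Z(t_1)|+\int_t^{t_1}e^{-cs(t'-t)^2}|e^{s\phi}z'|(t')\,dt' .
\]
For $t\le t_*$ we integrate from $t_0$ instead. Young's inequality gives \eqref{1Da}. Under the last hypothesis, $e^{s(\phi(t_0)-\phi(t))}\le Ce^{-cs(t-t_0)^2/2}$, and H\"older's inequality gives \eqref{1Db}.
\end{proof}

A \textit{weight} is a Lipschitz function $\varphi(t,x)$ such that, for some $c,\eta>0$, the function $\varphi-ct^2$ is convex on every ray and $\varphi(\tau,\cdot)\le-\eta$. We set
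\[
[z]_s=\|e^{s\varphi}z\|_p,\qquad \Rem(z)=e^{-s\eta}\|z(\tau)\|_p+e^{Cs}\|\gamma_+z\|_p .
\]
For functions independent of $t$, the norm $[\,\cdot\,]_s$ is taken over $\Omega\times\Sph$ with $\varphi(0,\cdot)$. Let $E\subset\Omega\times\Sph$ be the set where the right derivative of $\varphi(t,x+t\theta)$ at $t=0$ is at least $-2s^{-1/2}$. If $\gamma_-z=0$, integration of Lemma \ref{L1} over the rays yields
\begin{align}
[z]_s&\le Cs^{-\frac12}[Xz]_s+Cs^{-\frac1{2p}}[z(0)]_s+C\Rem(z),\label{C1}\\
[\one_Ez(0)]_s&\le Cs^{-\frac{p-1}{2p}}[Xz]_s+C\Rem(z).\label{C2}
\end{align}
Only the rays issuing from $E$ enter \eqref{C2}. Since $\varphi$ does not depend on $\theta$, we have $[Bv]_s\le C[v]_s$. So for large $s$ the solution of \eqref{direct} satisfies
\begin{align}
[v]_s&\le Cs^{-\frac12}[G]_s+Cs^{-\frac1{2p}}[v_0]_s+C\Rem(v),\label{C3}\\
[\one_Ev_0]_s&\le Cs^{-\frac{p-1}{2p}}[G]_s+Cs^{-\frac12}[v_0]_s+C\Rem(v).\label{C4}
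\end{align}

We mainly use two weights. Given $0<r'<\tau$, choose $\beta\in(r'/\tau,1)$ and a small $c>0$, and put
\begin{equation}\label{W1}
\varphi=r'-d(x)-\beta t+ct^2 .
\end{equation}
This is a weight because $d$ is concave on the convex set $\Omega$. If $\xi$ is the outer normal at a boundary point nearest to $x$, then $d(x+t\theta)\le d(x)-t\theta\cdot\xi$. Thus over each $x$ the set $E$ contains a cap $\{\theta\cdot\xi\ge\beta\}$.

If $\tau>R$, we can place the origin inside $\Omega$ so that $|x|\le R'<\tau$ on $\Omega$. We then take
\begin{equation}\label{W2}
\varphi=|x|^2-\beta t^2,\qquad (R'/\tau)^2<\beta<1,\qquad \eta=\beta\tau^2-R'^2,
\end{equation}
for which $E=\{x\cdot\theta\ge-s^{-1/2}\}$. Both weights satisfy $\varphi(t,x)\le\varphi(0,x)-ct^2$ for small $c$. Consequently, for bounded $\rho$ on $Q$ and $g$ independent of $t$,
\begin{equation}\label{gain}
[\rho g]_s\le Cs^{-\frac1{2p}}\|\rho\|_\infty[g]_s .
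\end{equation}

\subsection{Main results for the inverse problem}

\begin{definition}[Linear Inverse Problem]
Let $u$ solve \eqref{direct} with source $\sigma(t,x,\theta)f(x)$ and initial state $u_0$. Given $\sigma$ and $\gamma_+u$, find $f$ and $u_0$.
\end{definition}

\begin{definition}[Nonlinear Inverse Problem]
Given the outflow $\gamma_+w$ of the solution of \eqref{RTE}, find $\ma$ and $w_0$, and also $\ms$ if it is unknown.
\end{definition}

We write $\sigma_0=\sigma|_{t=0}$. For a function $m$ on $(0,\tau)\times\Gamma_+$ we use the norms
\[
\|m\|_{H^1}=\|m\|_2+\|\dot m\|_2,\qquad \|m\|_{BV}=\|m\|_1+\int_{\Gamma_+}\operatorname*{Var}_{0<t<\tau}m .
\]

\begin{theorem}[Main Result 1]\label{T1}
Let $|\sigma|,|\dot\sigma|\le M$, $f\in L^2(\Omega)$ and $u_0\in\WW^{1,2}_-$. Suppose that either
\begin{itemize}
\item[(a)] $\tau>r$, both $u_0$ and $\sigma_0$ are isotropic, and $|\sigma_0|\ge\delta$ wherever $f\ne0$; or
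\item[(b)] $\tau>R$, $u_0$ is even, and $|\sigma_0(x,\theta)+\sigma_0(x,-\theta)|\ge\delta$ wherever $f(x)\neq0$.
\end{itemize}
Then
\begin{equation}\label{S1}
C^{-1}\|\gamma_+u\|_{H^1}\le\|f\|_2+\|u_0\|_{\WW^{1,2}}\le C\|\gamma_+u\|_{H^1}.
\end{equation}
Moreover, fix any medium and $\tau>l$. Then for $\sigma$ in an open dense subset of
\[
\mathcal S=\{\sigma\in C^1([0,\tau];L^\infty(\Omega\times\Sph)):\ \operatorname{ess\,inf}|P\sigma_0|>0\},
\]
the estimate \eqref{S1} holds for all $f$ and all isotropic $u_0\in\WW^{1,2}_-$, with $C$ depending also on $\sigma$ and the medium.
\end{theorem}

The last assertion is the generic statement of \cite{Aco} without smallness assumptions. Part (a) shows that there are no exceptional $\sigma$ when $\sigma_0$ is isotropic, which is the case in the nonlinear problem.

\begin{theorem}[Main Result 2]\label{T2}
Let $\ms=\tms$. Let $w_0,\tw_0$ be isotropic and Lipschitz, with $\|\tw_0\|_{W^{1,\infty}}\le M$, and let $\tw_0\ge\delta$ wherever $\ma\ne\tma$.
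\begin{itemize}
\item[(a)] For any $\tau>0$, if $\gamma_+w=\gamma_+\tw$, then $\ma=\tma$ and $w_0=\tw_0$ a.e.\ in $\{d<\tau\}$. In particular this holds a.e.\ in $\Omega$ if $\tau\ge r$.
\item[(b)] If $\tau>r$, then
\[
C^{-1}\|\gamma_+(w-\tw)\|_{BV}\le\|\ma-\tma\|_1+\|w_0-\tw_0\|_{W^{1,1}(\Omega)}\le C\|\gamma_+(w-\tw)\|_{BV}.
\]
\item[(c)] If $\tau>r$ and $w_0=\tw_0=0$ on $\partial\Omega$, then also
\[
C^{-1}\|\gamma_+(w-\tw)\|_{H^1}\le\|\ma-\tma\|_2+\|w_0-\tw_0\|_{H^1(\Omega)}\le C\|\gamma_+(w-\tw)\|_{H^1}.
\]
\end{itemize}
\end{theorem}

The $BV$ norm in (b) accommodates the jump of the outflow. For rough states the outflow has no time derivative at all. We then measure the absorption through $Df(x,\theta)=\int_0^\infty f(x+t\theta)\,dt$, where $f$ is extended by zero.

\begin{theorem}[Main Result 3]\label{T3}
Let $\ms=\tms$ and $\tau>R$. Let $w_0,\tw_0$ be bounded and measurable, with $\delta\le\tw_0\le M$. Suppose that $w_0/\tw_0$ is isotropic, as it is when both states are. Then
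\[
C^{-1}\|\gamma_+(w-\tw)\|_2\le\|D(\ma-\tma)\|_{L^2(\Omega\times\Sph)}+\|w_0-\tw_0\|_2\le C\|\gamma_+(w-\tw)\|_2 .
\]
\end{theorem}

Since $f=-\operatorname{div}P(\theta Df)$, this controls $\|\ma-\tma\|_{H^{-1}(\Omega)}$ and gives uniqueness. To recover $\ms$ too, we assume that for a.e.\ $(x,\theta)$ and all $\xi\in\Sph$,
\begin{equation}\label{K}
\int_{\theta'\cdot\xi>0}\big(\kappa(x,\theta,\theta')+\kappa(x,-\theta,\theta')\big)\,d\theta'\ge\delta .
\end{equation}
The integral equals $1$ for every kernel depending only on $x$ and $\theta\cdot\theta'$. Kernels with a positive lower bound also satisfy \eqref{K} for some $\delta$.

\begin{theorem}[Main Result 4]\label{T4}
Assume \eqref{K} and $\tau>l$. Let $w_0,\tw_0\in\WW^{1,\infty}$ be even, with $\tw_0\ge\delta$. If $\gamma_+w=\gamma_+\tw$, then $\ma=\tma$, $\ms=\tms$ and $w_0=\tw_0$.
\end{theorem}

\begin{proposition}[Sharpness]\label{P}\leavevmode
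\begin{itemize}
\item[(i)] Changing $\ma$ and $w_0$ in $\{d>\tau\}$ does not change $\gamma_+w$.
\item[(ii)] If $\tau<l/2$ and $\ms=0$, some smooth even $u_0\ne0$ has zero outflow, with $f=0$.
\item[(iii)] If $\tau<2r$, the conclusion of Theorem \ref{T4} fails.
\item[(iv)] In the unit ball with $\ma=\ms=0$, for every $\tau$ there are $\sigma\in\mathcal S$ and $f\neq0$ that produce zero outflow with $u_0=0$.
\item[(v)] If $\ms=\tms=0$, the pairs $(\tma,\tw_0)$ and $(\ma,\tw_0e^{D(\ma-\tma)})$ have the same outflow.
\end{itemize}
\end{proposition}

Physically, Theorem \ref{T2} and part (i) say that observation for a time $\tau$ reveals the absorption to depth exactly $\tau$, however opaque the medium is. By (iv), genericity cannot be dropped in the whole class $\mathcal S$. Part (v), a gauge invariance of the kind studied in \cite{ST}, shows that some angular restriction on the initial state is necessary.

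Some questions remain. The time $R$ in Theorem \ref{T1}(b) is shown to be optimal only for centrally symmetric domains, and the times in Theorems \ref{T3} and \ref{T4} only for balls. We prove no stability in Theorem \ref{T4}. As in the earlier works, we rely on a positivity assumption on the illumination.

\section{Proof of the main results}

Throughout, $m=\gamma_+u$ and $s$ is large. We write $\langle g\rangle(x,\theta)=g(x,\theta)+g(x,-\theta)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $p=2$. The function $v=\dot u$ has zero inflow and satisfies
\begin{equation}\label{v}
Xv+Bv=\dot\sigma f,\qquad v(0)=v_0=\sigma_0f-\theta\cdot\nabla u_0-Bu_0 .
\end{equation}
Put
\begin{equation}\label{N}
N_s=[f]_s+[u_0]_s+[v_0]_s .
\end{equation}
The unweighted quantity $N_0$ is equivalent to the middle term of \eqref{S1}. So the first inequality in \eqref{S1} follows from \eqref{energy}.

Use the weight \eqref{W1} with $r'=r$ in case (a), and the weight \eqref{W2} in case (b). In both cases $\varphi(0,\cdot)\ge0$, so $N_0\le N_s$. Apply \eqref{C4} to $u$ and $v$, and use \eqref{gain} and \eqref{energy}. This gives
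\begin{equation}\label{out}
[\one_Eu_0]_s+[\one_Ev_0]_s\le Cs^{-1/2}N_s+C\Rem,
\end{equation}
where $\Rem=e^{-s\eta}N_0+e^{Cs}\|m\|_{H^1}$. We must now pass from $E$ to all directions.

In case (a), $v_0=(\sigma_0f-\ma u_0)-\theta\cdot\nabla u_0$ is an affine function of $\theta$. Since $n\ge2$, an affine function that vanishes on a cap is zero. Its $L^p$ norm on $\{\theta\cdot\xi\ge\beta\}$ therefore controls its coefficients, uniformly in $\xi$ by rotation. Using the lower bound on $\sigma_0$, we obtain, for $p=1$ as well as $p=2$,
\begin{equation}\label{cap}
N_s\le C\big([\one_Eu_0]_s+[\one_Ev_0]_s\big).
\end{equation}

In case (b), $\theta\cdot\nabla u_0$ is odd, so
\begin{equation}\label{even}
\langle\sigma_0\rangle f=\langle v_0\rangle+\langle Bu_0\rangle .
\end{equation}
At least one of $(x,\pm\theta)$ lies in $E$. Hence
\begin{equation}\label{half}
[u_0]_s\le2[\one_Eu_0]_s,\qquad [v_0]_s\le C\big([\one_Ev_0]_s+[f]_s+[u_0]_s\big).
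\end{equation}
Both lie in $E$ when $|x\cdot\theta|\le s^{-1/2}$. For each $x$, these directions have measure at least $s^{-1/2}/C$. Taking the weighted norm of \eqref{even} over them gives
\[
[f]_s\le Cs^{1/4}\big([\one_Ev_0]_s+[u_0]_s\big).
\]
So \eqref{cap} holds with $Cs^{1/4}$ in place of $C$.

In either case, \eqref{out} gives $N_s\le Cs^{-1/4}N_s+Cs^{1/4}\Rem$. Therefore
\[
N_0\le Cs^{1/4}\big(e^{-s\eta}N_0+e^{Cs}\|m\|_{H^1}\big),
\]
and fixing a large $s$ proves \eqref{S1}.

For the last assertion, let $\sigma\in\mathcal S$ and let $\Lambda_\sigma(f,u_0)=m$, acting on $L^2(\Omega)\times H^1_0(\Omega)$. Since $\tau>l$, every ray from $t=0$ reaches the boundary. With $a(t)=\exp\int_0^t\mu(x+t'\theta)\,dt'$ we have
\[
v_0(x,\theta)=a(t_+)\,\dot m(t_+,x+t_+\theta,\theta)-\int_0^{t_+}a(t)\,(\dot\sigma f+\ms\K v)(t,x+t\theta,\theta)\,dt .
\]
We average this identity in $\theta$ to estimate $f$, using $Pv_0=(P\sigma_0)f-\ma u_0$. We then use the identity itself to estimate $v_0$. The result is
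\begin{equation}\label{semi}
N_0\le C\big(\|\dot m\|_2+\|u_0\|_2+\|Tf\|_2+\|\K v\|_2\big),
\end{equation}
where $T$ is an integral operator with kernel $O(|x-y|^{1-n})$. The last three terms are norms of compact operators applied to $(f,u_0)$; for $\K v$ this is Lemma \ref{L2} below. Hence $\Lambda_\sigma$ has closed range and finite-dimensional kernel.

The same holds for $\sigma^\lambda=\lambda\sigma+(1-\lambda)P\sigma_0\in\mathcal S$, $\lambda\in\RR$, and $\Lambda_{\sigma^\lambda}$ is affine in $\lambda$. For an affine family of semi-Fredholm operators, the dimension of the kernel is constant in a punctured neighborhood of each point \cite[Thm.~IV.5.31]{Kato}. By connectedness, this constant is the same at all points. It is zero, because by (a) the operator is bounded below at $\lambda=0$, and hence near $\lambda=0$. So \eqref{S1} holds for all $\lambda\ne1$ near $1$, which proves density. Openness follows from the continuity of $\sigma\mapsto\Lambda_\sigma$.
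\end{proof}

\begin{lemma}\label{L2}
The map $(G,v_0)\mapsto\K v$ defined by \eqref{direct} is compact in $L^2$.
\end{lemma}

\begin{proof}
Let the data range over a bounded set. Continue $v$ beyond each ray by its end values, and cut off in $t$. By \eqref{energy}, $v$ and $Xv$ are then bounded in $L^2(\RR^{1+n}\times\Sph)$. The averaging lemma \cite{GLPS} says that in this situation $Pv$ is bounded in $H^{1/4}(\RR^{1+n})$. It also applies to $b(\theta)v$ for bounded $b$, and to $|v|$. So $P(bv)$ is precompact in $L^2(Q)$, and $P|v|$ is bounded in $L^q(Q)$ for some $q>2$.

Let $\kappa_k$ be the average of $\kappa$ in $\theta'$ over the cells of finite partitions of $\Sph$ with mesh tending to zero. The corresponding maps $(G,v_0)\mapsto\K_kv$ are compact. Moreover $\omega_k=\|(\kappa-\kappa_k)(x,\theta,\cdot)\|_{L^2(\Sph)}\to0$ a.e., and
\[
|(\K-\K_k)v|\le\min\big(\omega_k\|v(t,x,\cdot)\|_{L^2(\Sph)},\,CP|v|\big).
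\]
Thus $\|(\K-\K_k)v\|_2\le C\epsilon+C|\{\omega_k>\epsilon\}|^{1/2-1/q}$ for every $\epsilon>0$, and the maps converge in norm.
\end{proof}

For the nonlinear problem we first isolate the jump of the solution. Put
\[
H=\one_{\{t>t_-(x,\theta)\}},\qquad J(x,\theta)=w_0(x-t_-\theta,\theta)\exp\Big(-\int_0^{t_-}\mu(x-t'\theta)\,dt'\Big).
\]

\begin{lemma}\label{L3}
Let $w_0\in\WW^{1,\infty}$. Then $\K(JH)$ is absolutely continuous in $t$ for a.e.\ $(x,\theta)$, and
\begin{equation}\label{dec}
w=w_0+\int_0^tw'\,dt'-JH,
\end{equation}
where $w'\in L^1(Q)$ solves \eqref{direct} with source $-\ms\partial_t\K(JH)$ and initial state $-\theta\cdot\nabla w_0-Bw_0$. For a.e.\ $(x,\theta)$ and all $T\le\tau$,
\begin{equation}\label{var}
\int_0^T|w'(t,x,\theta)|\,dt\le CT\|w_0\|_{\WW^{1,\infty}} .
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Omega$, the map $\theta\mapsto y=x-t_-\theta$ is a diffeomorphism onto $\partial\Omega$. A direction is critical for $t_-(x,\cdot)$ exactly when $x$ lies on the normal line at $y$. Lines are null sets, so by Fubini's theorem the critical directions form a null set for a.e.\ $x$. For such $x$, the image of $\kappa(x,\theta,\theta')J(x,\theta')\,d\theta'$ under $t_-(x,\cdot)$ is an absolutely continuous measure. This measure is $\partial_t\K(JH)$, and its total variation is at most $\|w_0\|_\infty$. So $w'$ is well defined.

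Integrating the equation for $w'$ in time gives
\[
(X+B)\Big(w_0+\int_0^tw'\,dt'\Big)=-\ms\K(JH).
\]
Since $XH=0$ and $(\theta\cdot\nabla+\mu)J=0$, we also have $(X+B)(JH)=-\ms\K(JH)$. The right side of \eqref{dec} has initial state $w_0$ and zero inflow, so it equals $w$.

Finally, let $\mathcal L$ be the inverse of $X+\mu$ with zero initial and inflow data. Suppose that $\int_0^T|G|\,dt\le a(T)$ for all $T$ and a.e.\ $(x,\theta)$. Then $\K G$ obeys the same bound, and Fubini's theorem gives $\int_0^T|\mathcal LG|\,dt\le\int_0^Ta$. In the series $w'=\sum_{k\ge0}(\mathcal L\ms\K)^kw'_*$, the function $w'_*$ is a bounded function minus $\mathcal L\ms\partial_t\K(JH)$. The $k$-th term therefore contributes at most $C\|w_0\|_{\WW^{1,\infty}}M^kT^{k+1}/(k+1)!$ to \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the notation \eqref{diff}. In case (c), $\partial_t\tw$ is bounded by \eqref{energy} with $p=\infty$, and Theorem \ref{T1}(a) applies.

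For (a) and (b), take $p=1$ and the weight \eqref{W1}. Apply Lemma \ref{L3} to both solutions, and set $v=w'-\tw'$ and $j=J-\tilde J$. Then $v(0)=v_0$ is as in \eqref{v}, and
\begin{gather*}
Xv+Bv=G:=f\tw'-\ms\partial_t\K(jH),\\
\theta\cdot\nabla j+\mu j=f\tilde J,\qquad\gamma_-j=\gamma_-u_0 .
\end{gather*}
By \eqref{dec}, $m=\gamma_+u_0+\int_0^t\gamma_+v\,dt'-H\gamma_+j$. Consequently
\begin{equation}\label{BV}
\|m\|_{BV}=\|m\|_1+\|\gamma_+v\|_1+\|\one_{\{t_-<\tau\}}\gamma_+j\|_1 ,
\end{equation}
and by isotropy $\|\gamma_-u_0\|_1=\|m(0+)\|_1\le C\|m\|_{BV}$.

Define $N_s$ by \eqref{N}. On each oriented chord of $\Omega$ we have $\sup|j|\le|\gamma_-u_0|+M\int|f|$. By the trace theorem in $W^{1,1}$, the integral of this bound over $\Gamma_-$ is at most $CN_0$. With \eqref{var}, it follows that $\|G\|_1+\|\gamma_+j\|_1\le CN_0$. Now \eqref{energy} and \eqref{BV} give the first inequality in (b). They also give
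\[
\Rem(u)+\Rem(v)\le C\Rem,\qquad \Rem:=e^{-s\eta}N_0+e^{Cs}\|m\|_{BV}.
\]

Next we estimate $[G]_s$. By \eqref{var} and an integration by parts,
\[
\int_0^\tau e^{-cst^2}|\tw'|\,dt\le Cs^{-1/2}.
\]
Hence $[f\tw']_s\le Cs^{-1/2}[f]_s$. The description of $\partial_t\K(jH)$ as an image measure gives
\[
[\partial_t\K(jH)]_s\le C\mathcal J,\qquad \mathcal J=\int_{\{t_-<\tau\}}e^{s\varphi(t_-(x,\theta),x)}|j|\,dx\,d\theta .
\]
Parametrize each oriented chord by $t=t_-$, stop it at $t=\tau$ if it is longer, and apply \eqref{1Da} to $j$. The end values on $\Gamma_\pm$ are controlled by $\|m\|_{BV}$. Those at $t=\tau$ are controlled by $N_0$ and carry a weight at most $e^{-s\eta}$. Thus
\[
\mathcal J\le Cs^{-1/2}(\mathcal J+[f]_s)+C\Rem,
\]
and so $[G]_s\le Cs^{-1/2}[f]_s+C\Rem$. Also $[\tw f]_s\le Cs^{-1/2}[f]_s$ by \eqref{gain}.

Applying \eqref{C4} to $u$ and $v$, we obtain \eqref{out} with the present $\Rem$. Together with \eqref{cap}, this gives
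\[
N_s\le C\big(e^{-s\eta}N_0+e^{Cs}\|m\|_{BV}\big),
\]
where the constants may depend on $r'$. If $\tau>r$, we take $r'=r$ and fix a large $s$, which proves (b). If $m=0$, we let $s\to\infty$ and find $f=u_0=0$ on $\{d\le r'\}$ for every $r'<\tau$. The set $\{d=r\}$ is null because $|\nabla d|=1$ a.e. This proves (a).
\end{proof}

When $\tw_0$ is only measurable we cannot differentiate in time. However, $X\tw$ is still bounded, and this lets us replace $f$ by a primitive along rays.

\begin{proof}[Proof of Theorem \ref{T3}]
Take $p=2$ and the weight \eqref{W2}. With the notation \eqref{diff}, we have $|\sigma|+|X\sigma|\le C$ and $\gamma_-\sigma=0$. Set
\[
F=Df,\qquad g=u_0/\tw_0,\qquad N=\|u_0\|_2+\|F\|_2,\qquad L_s=[g]_s+[\one_EF]_s .
\]
Then $g$ is isotropic and $\theta\cdot\nabla F=-f$. The function $z=u+\sigma F$ satisfies
\begin{equation}\label{z}
Xz=-Bu+FX\sigma,\qquad z(0)=\tw_0(g+F),\qquad\gamma_-z=0,\qquad\gamma_+z=m .
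\end{equation}
Since $Xz+Bz=B(\sigma F)+FX\sigma$, the estimate \eqref{energy} gives $\|m\|_2+\|u(\tau)\|_2\le CN$. It remains to bound $N$. Put $\Rem=e^{-s\eta}N+e^{Cs}\|m\|_2$.

\textit{Step 1: an estimate for $u$.} We choose an approximate primitive that involves $F$ only on $E$. Let $\chi=\chi_0(\sqrt s\,x\cdot\theta)$, where $\chi_0$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. Define
\[
\Phi(x,\theta)=\chi F(x,\theta)-(1-\chi)F(x,-\theta).
\]
Then $\theta\cdot\nabla\Phi+f=\sqrt s\,\chi_0'(\sqrt s\,x\cdot\theta)\langle F\rangle$. We have $(x,\theta)\in E$ on the support of $\chi$, and $(x,-\theta)\in E$ on the support of $1-\chi$. Hence
\[
[\Phi]_s+s^{-1/2}[\theta\cdot\nabla\Phi+f]_s\le CL_s .
\]
The function $\zeta=u+\sigma\Phi$ has zero inflow, and $X\zeta=-Bu+\sigma(\theta\cdot\nabla\Phi+f)+\Phi X\sigma$. By \eqref{gain},
\[
[X\zeta]_s\le C[u]_s+Cs^{1/4}L_s,\qquad[\zeta(0)]_s\le CL_s,\qquad\|\zeta(\tau)\|_2\le CN .
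\]
Consider a ray that ends on $\Gamma_+$. If $x\cdot\theta\ge0$ at its end, then $\Phi=F=0$ and $\zeta=m$ there. Otherwise $X\varphi=2(x\cdot\theta-\beta t)$ is negative on the whole ray, and \eqref{1Da} does not require the end value. So \eqref{C1} holds for $\zeta$ with the remainder $C\Rem$. Since $[u]_s\le[\zeta]_s+Cs^{-1/4}L_s$, we obtain
\begin{equation}\label{uL}
[u]_s\le Cs^{-1/4}L_s+C\Rem .
\end{equation}

\textit{Step 2: an estimate for $L_s$.} Along a ray issuing from $E$, the point $(x,\theta)$ stays in $E$. Thus \eqref{C2}, \eqref{z}, \eqref{gain} and \eqref{uL} give
\[
[\one_E(g+F)]_s\le Cs^{-1/4}\big([u]_s+s^{-1/4}L_s\big)+C\Rem\le Cs^{-1/2}L_s+C\Rem .
\]
By Lemma \ref{L4} below, $L_s\le C[\one_E(g+F)]_s$. Hence $L_s+[u]_s\le C\Rem$. Define $t_1\in(0,\tau)$ by $\beta t_1^2=\eta/2$, and let $Q_1=Q\cap\{t<t_1\}$. Since $\varphi\ge-\eta/2$ on $Q_1$,
\begin{equation}\label{early}
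\|u_0\|_2+\|u\|_{L^2(Q_1)}\le Ce^{-s\eta/2}N+Ce^{Cs}\|m\|_2 .
\end{equation}

\textit{Step 3: an estimate for $F$ in all directions.} Since $\tw\ge0$, we have $(X+2M)\sigma\ge0$. So $\sigma\ge\delta e^{-2M\tau}$ on the rays issuing from $t=0$. On these rays,
\[
|X(u/\sigma+F)|=|Bu/\sigma+uX\sigma/\sigma^2|\le C(|u|+P|u|).
\]
Let $(T_tF)(x,\theta)=\one_{\{t<t_+\}}F(x+t\theta,\theta)$. Integrate from time $0$ to time $\min(t,t_+)$, and recall that $F=0$ on $\Gamma_+$. For $t\le t_1$ this yields
\[
\|F-T_tF\|_2\le C\big(\|u_0\|_2+\|u(t)\|_2+\|u\|_{L^2(Q_1)}+\|m\|_2\big).
\]
The operator $T_t$ is a contraction on $L^2(\Omega\times\Sph)$, and $T_t^k=0$ when $kt\ge l$. Therefore $\|F\|_2\le(1+l/t)\|F-T_tF\|_2$. Averaging over $t\in(t_1/2,t_1)$ and using \eqref{early}, we find
\[
N\le Ce^{-s\eta/2}N+Ce^{Cs}\|m\|_2 .
\]
A large fixed $s$ completes the proof.
\end{proof}

We now prove the lemma used in Step 2. It is a weighted analogue of Ne\v cas's inequality, which bounds a function in $L^2$ by its gradient in $H^{-1}$.

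\begin{lemma}\label{L4}
Take $p=2$ and the weight \eqref{W2}. For $f,g\in L^2(\Omega)$ and large $s$, we have $[g]_s\le C[\one_E(g+Df)]_s$.
\end{lemma}

\begin{proof}
Extend $f$ and $g$ by zero, and let $\rho=g+Df$ on $\RR^n\times\Sph$. Then $\theta\cdot\nabla\rho=\theta\cdot\nabla g-f$. Choose $b>0$ with $\{|x|<b\}\subset\Omega$, and let
\[
S_x=\{\theta\in\Sph:\ |\theta-x/|x||<b/R'\}.
\]
We have $x\cdot\theta>0$ for $\theta\in S_x$. If also $x\notin\Omega$, then the half-line $x+t\theta$, $t\ge0$, misses $\Omega$, so $\rho(x,\theta)=0$. This is clear for $|x|>R'$. For $|x|\le R'$ it follows from convexity, since $x-|x|\theta\in\Omega$.

The functions $1,\theta_1,\dots,\theta_n$ are linearly independent on every cap. Invert their Gram matrix with respect to a bump function of $\theta\cdot\xi$. This produces functions $a_j^\xi(\theta)$, smooth in $(\xi,\theta)\in\Sph\times\Sph$ and supported in $S_\xi$, such that
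\[
\int_\Sph a^\xi_j\,d\theta=0,\qquad\int_\Sph a^\xi_j\theta_k\,d\theta=\delta_{jk}.
\]
Fix $\xi_0\in\Sph$ and a smooth cutoff $\lambda$, supported in the unit ball and equal to $1$ near $0$. Put
\[
a_j(x,\theta)=\lambda(\sqrt s\,x)\,a_j^{\xi_0}(\theta)+\big(1-\lambda(\sqrt s\,x)\big)\,a_j^{x/|x|}(\theta).
\]
These functions have the same moments, and $|a_j|+s^{-1/2}|\nabla_xa_j|\le C$. In the sense of distributions on $\RR^n$,
\[
\partial_jg=\int_\Sph a_j\,\theta\cdot\nabla\rho\,d\theta=\sum_k\partial_k\rho_{jk}-\rho_j,
\]
where $\rho_{jk}=\int a_j\theta_k\rho\,d\theta$ and $\rho_j=\int(\theta\cdot\nabla_xa_j)\rho\,d\theta$. If $s^{-1/2}<b$, the first paragraph shows that these integrands vanish outside $E$. Hence
\begin{equation}\label{rho}
[\rho_{jk}]_s+s^{-1/2}[\rho_j]_s\le C[\one_E\rho]_s .
\end{equation}

Let $A_j=\partial_j+2sx_j=e^{-s|x|^2}\partial_je^{s|x|^2}$, and let $\mathcal N=\sum_j A_j^*A_j\ge0$ be the associated harmonic oscillator. Then $\sum_j A_jA_j^*=\mathcal N+4sn$ and $\mathcal NA_j^*=A_j^*(\mathcal N+4s)$. Let $h$ be a finite combination of its Hermite eigenfunctions, and put $U=(\mathcal N+4sn)^{-1}h$ and $Y_j=A_j^*U$. We get $\sum_jA_jY_j=h$ and
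\[
\sum_j\|Y_j\|_2^2=(h,U)\le\frac{\|h\|_2^2}{4sn},\qquad\sum_{j,k}\|A_kY_j\|_2^2=\big((\mathcal N+4s)U,h\big)\le\|h\|_2^2 .
\]
Integration by parts gives
\[
\int e^{s|x|^2}gh=\sum_j\int g\,\partial_j\big(e^{s|x|^2}Y_j\big)=\int e^{s|x|^2}\Big(\sum_{j,k}\rho_{jk}A_kY_j+\sum_j\rho_jY_j\Big).
\]
By \eqref{rho}, the right side is at most $C[\one_E\rho]_s\|h\|_2$ in absolute value. The functions $h$ are dense in $L^2(\RR^n)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $p=1$. In this proof, constants may depend on the two solutions.

\textit{Step 1: the total attenuation.} By \eqref{dec}, the outflow at $t=0+$ is $\gamma_+w_0$. So $\gamma_+u_0=0$, and $\gamma_-u_0=0$ by evenness. Since $\tau>l$, the jumps at $t=t_-$ are all observed, and $\gamma_+J=\gamma_+\tilde J$. As $\gamma_-w_0=\gamma_-\tw_0\ge\delta$, the functions $\ma+\ms$ and $\tma+\tms$ have the same X-ray transform. They are therefore equal. Thus $u=w-\tw$ satisfies
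\[
Xu+Bu=\sigma f,\qquad\sigma=\K\tw,\qquad f=\tma-\ma=\ms-\tms .
\]
By Lemma \ref{L3}, $\dot\sigma=\K\tw'-\partial_t\K(\tilde JH)$. So $v=\dot u\in L^1(Q)$ satisfies \eqref{v}, and both $u$ and $v$ have zero inflow and outflow.

\textit{Step 2: the variation of $\sigma$.} Let $V_T=\int_0^T|\dot\sigma|\,dt$. Near the boundary this is not small, even for small $T$, so we need a precise bound. On $\{t_-<T\}$ we have $0\le\tilde J\le\tw_0+CT$. With \eqref{var}, this gives
\[
V_T\le CT+\K\big(\tw_0\one_{\{t_-<T\}}\big)\le CT+\sigma_0-\delta\,\K\one_{\{t_-\ge T\}} .
\]
In particular $V_\tau\le C$. Each $x\in\Omega$ lies in a ball contained in $\Omega$, of a fixed radius $r_0$. Hence, for $T<r_0$, the set $\{t_-(x,\cdot)\ge T\}$ contains a cap $\{\theta\cdot\xi\ge T/r_0\}$. This cap differs from a hemisphere by a set of measure at most $CT$. By \eqref{K},
\begin{equation}\label{V}
\langle V_T\rangle\le\langle\sigma_0\rangle-\delta^2+CT .
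\end{equation}

\textit{Step 3: an estimate for $f$.} Place the origin outside $\overline\Omega$ so that $|x|\le R'<\tau$ on $\Omega$. Fix $\beta\in((R'/\tau)^2,1)$. For small $b>0$,
\[
\varphi=|x|^2-\beta(t-b)_+^2
\]
is a weight, with $E=\{x\cdot\theta\ge-s^{-1/2}\}$. Define the even function
\[
W(x,\theta)=e^{s(|x|^2-(x\cdot\theta)^2)}\one_{\{|x\cdot\theta|<b\}} .
\]
For large $s$, the integral $\int_\Sph W\,d\theta$ is comparable to $s^{-1/2}e^{s|x|^2}$. With $a=y\cdot\theta$ we have
\[
W(y-t\theta,\theta)=e^{s(|y|^2-a^2)}\one_{\{|a-t|<b\}} .
\]
Where this is nonzero, $(t-b)_+\le|a|$, so it is at most $e^{s\varphi(t,y)}e^{-s(1-\beta)a^2}$. We may also bound it by separating the cases $|a|<b$ and $|a|\ge b$. These two observations give
\begin{gather*}
\int_\Sph W(y-t\theta,\theta)\,d\theta\le Cs^{-1/2}e^{s\varphi(t,y)},\\
W(y-t\theta,\theta)\le W(y,\theta)\one_{\{t<2b\}}+e^{-sb^2}e^{s|y|^2}.
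\end{gather*}

Let $(z,\rho)$ be $(u,\sigma)$ or $(v,\dot\sigma)$. Since $\gamma_+z=0$ and $\tau>l$,
\[
|z(0,x,\theta)|\le\int_0^{t_+}e^{2Mt}\big(|\rho f|+CP|z|\big)(t,x+t\theta,\theta)\,dt .
\]
Multiply by $W$, integrate over $\Omega\times\Sph$, and substitute $y=x+t\theta$. Use the first bound above for $P|z|$ and the second for $|\rho f|$. We obtain
\[
\int W|z(0)|\le e^{4Mb}\int W|f|\Big(\int_0^{2b}|\rho|\,dt\Big)+Ce^{-sb^2}[f]_s+Cs^{-1/2}[z]_s .
\]
Since $W$ is even and $\sigma_0\ge0$, the identity \eqref{even} gives
\[
\int W\sigma_0|f|\le\int W\big(|v_0|+2M|u_0|+CP|u_0|\big).
\]
We insert the preceding estimate for $v_0$ and $u_0$, and use \eqref{V} with $T=2b$:
\begin{multline*}
\int W\sigma_0|f|\le\int W\Big(\sigma_0-\frac{\delta^2}2+C_0b\Big)|f|\\
+Ce^{-sb^2}[f]_s+Cs^{-1/2}\big([u]_s+[v]_s+[u_0]_s\big).
\end{multline*}
Here $C_0$ does not depend on $b$ or $s$. Fix $b$ so small that $C_0b\le\delta^2/4$. Then, for large $s$,
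\begin{equation}\label{fs}
[f]_s\le C\big([u]_s+[v]_s+[u_0]_s\big).
\end{equation}

\textit{Step 4: conclusion.} Define $N_s$ by \eqref{N}, and put $\epsilon_s=s^{-1/2}N_s+e^{-s\eta}$. We have $[\sigma f]_s+[\dot\sigma f]_s\le C[f]_s$, so \eqref{C3} gives $[u]_s+[v]_s\le C\epsilon_s$. The function $u_0$ vanishes at both ends of each chord. Applying \eqref{1Da} on the chords, with $\phi=|x|^2$, gives
\[
[u_0]_s\le Cs^{-1/2}[\theta\cdot\nabla u_0]_s\le C\epsilon_s .
\]
Now \eqref{fs} gives $[f]_s\le C\epsilon_s$, and then \eqref{C4} and \eqref{half} give $[v_0]_s\le C\epsilon_s$. Hence $N_0\le N_s\le Ce^{-s\eta}$ for all large $s$, and $f=u_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
The functions $t\pm d(x)$ are nondecreasing along rays, and $B$ is local in $(t,x)$. So if the data in \eqref{direct} vanish on a sublevel set of either function, the solution vanishes there too. Applying this to $u$ on $\{t+d<\tau\}$ proves (i).

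For (ii), the open set where both $t_+>\tau$ and $t_->\tau$ is nonempty and symmetric in $\theta$. Take an even $u_0$ supported in it.

For (iii), take $\ma=\tma=0$ and $w_0=\tw_0=1$, and let $\ms$ and $\tms$ differ only in $\{d>\tau/2\}$. Then $\tw=1$ on $\{t<d\}$. The source $(\tms-\ms)(I-\K)\tw$ of $u$ therefore vanishes on $\{t+d<\tau\}$, and $\gamma_+u=0$.

For (iv), let $f=(1-|x|^2)_+$ and $b(x,\theta)=(3/4-|x+\theta/2|)_+$. The function $Pb$ is continuous and positive on $\overline\Omega$. Take a smooth $\chi(t)$ equal to $1$ for $t\le1/4$ and to $0$ for $t\ge1/2$, and set
\[
v=\chi(t)\,(bf)(x-t\theta,\theta).
\]
If $0\le t\le1/2$ and $(bf)(x-t\theta,\theta)\ne0$, convexity gives $|x|<1-t/2$. So $v$ vanishes on $\partial\Omega$, and $Xv$ is continuous and supported in $\{|x|\le7/8\}$. Thus $\sigma=b+f^{-1}\int_0^tXv\,dt'$ belongs to $\mathcal S$. The function $u=\int_0^tv\,dt'$ satisfies $Xu=\sigma f$, $u(0)=0$ and $\gamma_\pm u=0$.

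For (v), note that without scattering the outflow depends only on $w_0e^{-D\ma}$.
\end{proof}

\end{document}
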